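\documentclass[12pt,oneside]{amsbook}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\swapnumbers
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large The Ultra-Relativistic Euler Equations with Arbitrary\\[4pt]
Finite-Energy Data: Existence and Regularization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that the $3\times3$ ultra-relativistic Euler equations in one space dimension have a global entropy solution for all initial data with locally finite energy and particle number. The data may be unbounded, may have infinite variation and may contain vacuum. The solution regularizes at once: it is a vacuum outside an open set, and inside this set the logarithm of the energy density and the rapidity are locally bounded and of locally bounded variation. If the initial velocity stays locally away from the speed of light, this set is exactly the interior of the causal future of the gas. For bounded data away from vacuum we obtain the Glimm--Lax $1/t$ decay of the variation, and a uniform lower bound on the energy density, with no smallness assumption.

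\tableofcontents

\chapter{Introduction}

\section{The Ultra-Relativistic Euler Equations}

A perfect fluid in two-dimensional Minkowski space is described by its proper energy density $\rho$, its particle number density $n$ and its velocity $v\in(-1,1)$. We use the rapidity $\phi=\artanh v$ in place of $v$. Suppose that the specific internal energy is $A(S)n^{\gamma-1}$, where $S$ is the specific entropy, $A$ is increasing and $1<\gamma<2$. If the rest energy is negligible, then
\[
\rho=A(S)n^{\gamma},\qquad p=a^2\rho,\qquad a=\sqrt{\gamma-1}\in(0,1).
\]
Conservation of particle number, energy and momentum takes the form
\begin{equation}\label{sys}
(n\cosh\phi)_t+(n\sinh\phi)_x=0,\qquad E_t+m_x=0,\qquad m_t+\Pi_x=0,
\end{equation}
where
\begin{gather*}
E=\rho(\cosh^2\phi+a^2\sinh^2\phi),\qquad m=(1+a^2)\rho\sinh\phi\cosh\phi,\\
\Pi=\rho(\sinh^2\phi+a^2\cosh^2\phi).
\end{gather*}
The last two equations form a closed $2\times2$ system. The function $A$ enters only when one recovers $S$ from $\rho/n^\gamma$.

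Smooth solutions develop shocks, so we consider weak solutions, with the initial data included in the weak formulation. We require them to satisfy, in the same sense, the entropy inequality
\begin{equation}\label{ent}
(\rho^{1/\gamma}\cosh\phi)_t+(\rho^{1/\gamma}\sinh\phi)_x\ge0 .
\end{equation}
For thermal radiation $\rho^{1/\gamma}$ is a multiple of $nS$, and \eqref{ent} is the second law of thermodynamics.

\section{Solutions with Large Data}

Glimm's existence theorem \cite{Gl} requires small total variation. Nishida \cite{Ni} removed the smallness for the classical isothermal gas, and Smoller and Temple \cite{ST} did so for the $2\times2$ system in \eqref{sys}. Wissman \cite{Wi} then solved the full system, assuming that $\ln\rho_0$, $\phi_0$ and $\ln A(S_0)$ have finite total variation. Continuous dependence, decay and periodic solutions for such systems have been studied in \cite{As,CR,Fr,FP}, always for data of at least locally bounded variation.

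Rougher data have been treated in two ways. Compensated compactness allows large amplitudes and vacuum. LeFloch and Yamazaki \cite{LY} used it to solve the $2\times2$ system when $\rho_0e^{|\phi_0|/\kappa}$ is bounded, where $\kappa=a/(1+a^2)$; see \cite{CS} for other pressure laws. This method gives no bound on the variation and no lower bound on $\rho$. The theory of Glimm and Lax \cite{GL,BCM} does give a bound on the variation for $t>0$, for genuinely nonlinear $2\times2$ systems, but it requires the data to be uniformly close to a constant state. The recent uniqueness theorems of \cite{BMV,CFK} also concern such small solutions.

\section{Statement of Main Theorem}

We assume only what is needed to write down the weak formulation.

\begin{theorem}\label{main}
Let $1<\gamma<2$. Let $\rho_0\ge0$, $n_0\ge0$ and $\phi_0$ be real measurable functions on $\R$, with $n_0=0$ wherever $\rho_0=0$. Suppose that
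\[
E_0\in L^1_\loc(\R),\qquad n_0\cosh\phi_0\in L^1_\loc(\R).
\]
Then \eqref{sys} has a global weak solution with these data, with $\rho,n\ge0$ and with $E$ and $n\cosh\phi$ in $L^\infty_\loc([0,\infty);L^1_\loc(\R))$. There is an open set $\Omega\subset\{t>0\}$ such that the following hold.
\begin{enumerate}
\item[(a)] The solution satisfies \eqref{ent}. If $n_0\le K\rho_0^{1/\gamma}$ for a constant $K$, then $n\le K\rho^{1/\gamma}$.
\item[(b)] For $t>0$ we have $\rho=n=0$ outside $\Omega$. On every compact rectangle in $\Omega$, the functions $\ln\rho$ and $\phi$ are bounded, and their variation in $x$ is bounded uniformly in $t$.
\item[(c)] If $\phi_0$ is locally bounded, then
\[
\Omega=\Big\{(t,x):\ t>0,\ \int_{x-t}^{x+t}\rho_0\,dy>0\Big\}.
\]
\end{enumerate}
\end{theorem}

The second statement in (a) is the minimum principle for the specific entropy. Part (c) says that an initial vacuum is filled at the speed of light and that no new vacuum forms. For bounded data the estimates are uniform.

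\begin{theorem}\label{decay}
Suppose in addition that $|\ln\rho_0|+|\phi_0|\le M_0$. Then the solution can be chosen so that, for all $t>0$, $x\in\R$ and $L>0$,
\[
\|\ln\rho(t,\cdot)\|_\infty+\|\phi(t,\cdot)\|_\infty\le C,\qquad
\Var_{[x,x+L]}\{\ln\rho(t,\cdot),\phi(t,\cdot)\}\le C\Big(1+\frac Lt\Big),
\]
where $C$ depends only on $\gamma$ and $M_0$.
\end{theorem}

The rate $L/t$ is optimal. Take $\phi_0=0$, and let $\rho_0$ alternate between $1$ and $2$ on intervals of length $\ell$. Since $m$ is bounded, the averages of $E$ over these intervals change by $O(t/\ell)$. At time $t=c\ell$, with $c$ small, the variation per unit length is therefore of order $1/t$.

We do not prove uniqueness. We also do not assert that $n>0$ throughout $\Omega$: a particle path may cross infinitely many shocks as $t\downarrow0$, and we do not bound the entropy it gains. The specific entropy is transported with the fluid, so no regularization of $n$ is to be expected.

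The proof rests on two objects. The first is the pair of currents $\sqrt\rho\,(\cosh(\phi\mp\alpha),\sinh(\phi\mp\alpha))$, where $\tanh\alpha=a$. For smooth flow the weight $\sqrt\rho$ corresponds to Lax's integrating factor \cite{La}. Each current turns out to be conserved exactly across shocks of the opposite family, however strong they are. Waves of its own family create it or absorb it, and this yields a spreading estimate for large waves.

The second is the convex potential whose Hessian is formed from $E$, $m$ and $\Pi$; see \cite{Se} for other uses of this structure. We measure the distance from the initial line through the gradient of the potential. With cutoff functions of this distance, the spreading estimate and the interaction estimate combine into an inequality that can be iterated, as in the hole-filling method of elliptic theory \cite{GG}. The initial variation drops out of the resulting bound. Balancing spreading against interaction is the idea of Glimm and Lax. We use front tracking as in \cite{Br}, and we trace waves as in \cite{Li}.

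Chapter \ref{ch2} treats shocks, wave interactions and the potential. Chapter \ref{ch3} constructs approximate solutions and proves estimates on them. Chapter \ref{ch4} contains the proofs of both theorems.

\chapter{Relativistic Gas Dynamics}\label{ch2}

Until the last section of the paper we consider only the $2\times2$ system for $(\rho,\phi)$. We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on $a$.

\section{Riemann Invariants}

Put
\[
\alpha=\artanh a,\qquad \kappa=\frac{a}{1+a^2}=\frac{\tanh2\alpha}2<\frac12,\qquad
\Lambda=e^{2\alpha},\qquad \nu=\frac1{2\sinh2\alpha}.
\]
The characteristic speeds are $\tanh(\phi-\alpha)$ and $\tanh(\phi+\alpha)$. We call the corresponding families $1$ and $2$. The Riemann invariants are
\[
r=\phi-\kappa\ln\rho,\qquad s=\phi+\kappa\ln\rho .
\]
Along a $1$-rarefaction $s$ is constant and $r$ increases from left to right. Along a $2$-rarefaction $r$ is constant and $s$ increases \cite{ST}. The reflection $(x,\phi)\mapsto(-x,-\phi)$ exchanges the families and sends $(r,s)$ to $(-s,-r)$. We shall often treat only the second family.

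The map $(\rho,\phi)\mapsto(E,m)$ is a diffeomorphism from $\{\rho>0\}$ onto the cone $\{|m|<E\}$. Moreover,
\begin{equation}\label{cone}
a^2E\le\Pi\le E,\qquad E+\Pi\ge2|m|,\qquad E\Pi-m^2=a^2\rho^2 .
\end{equation}
The conditions $s\le M$ and $r\ge-M$ together say that $e^{|\phi|}\rho^\kappa\le e^M$. Hence
\begin{equation}\label{tame}
s\le M,\ r\ge-M\quad\Longrightarrow\quad \rho\le e^{M/\kappa},\quad E\le2e^{2M}\rho^{1-2\kappa}.
\end{equation}

A \emph{current} is a vector field $J=(J^0,J^1)$, with divergence $J^0_t+J^1_x$. Define
\[
X_1=\sqrt\rho\,\big(\cosh(\phi-\alpha),\sinh(\phi-\alpha)\big),\qquad
X_2=\sqrt\rho\,\big(\cosh(\phi+\alpha),\sinh(\phi+\alpha)\big).
\]
Then $X_i^0\asymp\sqrt E$, and the addition formulas give
\begin{equation}\label{TX}
(E,m)=\frac{X_1^0X_1+X_2^0X_2}{2\cosh^2\alpha},\qquad
(m,\Pi)=\frac{X_1^1X_1+X_2^1X_2}{2\cosh^2\alpha}.
\end{equation}
For $\Lambda^{-1}\le\lambda\le\Lambda$ let
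\[
f_\lambda=e^{\nu(\lambda s-r/\lambda)},\qquad K_\lambda=f_\lambda\big(\lambda^{-1/2}X_1+\lambda^{1/2}X_2\big).
\]
Reflection exchanges $K_\lambda$ and $K_{1/\lambda}$. Since $f_{\Lambda^{\pm1}}=\sqrt\rho\,e^{\pm\phi}$, we have
\[
K_{\Lambda^{\pm1}}=2\cosh^2\!\alpha\,(E\pm m,\ m\pm\Pi),\qquad
K_1=2\cosh\alpha\;\rho^{1/\gamma}(\cosh\phi,\sinh\phi).
\]
Thus the two extreme members of the family are conserved, and $K_1$ is the current in \eqref{ent}.

\section{Jump Conditions}

The flux of $J$ from right to left through a line of speed $\tanh\psi$ is $\F J=J^0\tanh\psi-J^1$. In particular,
\begin{equation}\label{flux}
\F X_1=\frac{\sqrt\rho\,\sinh(\psi-\phi+\alpha)}{\cosh\psi},\qquad
\F X_2=\frac{\sqrt\rho\,\sinh(\psi-\phi-\alpha)}{\cosh\psi}.
\end{equation}
Subscripts $-$ and $+$ denote the states to the left and right of a jump. The divergence of $J$ on the jump is $(\F J_--\F J_+)\,dt$. We call $\F J_--\F J_+$ the \emph{source} of $J$. A $2$-shock is a Rankine--Hugoniot jump that satisfies the Lax conditions $\phi_++\alpha<\psi<\phi_-+\alpha$ and $\psi>\phi_--\alpha$.

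The properties of $G$ in the next proposition are due to Smoller and Temple \cite{ST}. We derive them together with the identities that we need.

\begin{proposition}\label{shock}
There is a convex $C^1$ function $G$, vanishing on $(-\infty,0]$, with $0\le G'\le C_0:=\Lambda^{-2}<1$, such that the $2$-shocks are exactly the pairs of states with
\[
s_--s_+=\beta>0,\qquad r_--r_+=G(\beta).
\]
Across such a shock,
\begin{equation}\label{key}
\F(X_1)_-=\F(X_1)_+>0,\qquad \F(X_2)_+=-\F(X_2)_-=q\,\F X_1,
\end{equation}
where $q=\sqrt{G'(\beta)}\asymp\min(\beta,1)$. Also $\psi-\phi_\pm\ge c(a)>0$, and the source of every $K_\lambda$ is nonnegative.
\end{proposition}

\begin{proof}
In the rest frame of the jump, the Rankine--Hugoniot conditions say that $m$ and $\Pi$ are continuous. In this frame $(\F X_1)^2+(\F X_2)^2$ is a nonzero constant multiple of $\Pi$, and $(\F X_1)^2-(\F X_2)^2$ is one of $m$. So the conditions say that both $(\F X_i)^2$ are continuous. The Lax conditions fix the signs, and \eqref{key} follows for some $q>0$.

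The ratio $\sinh(z-\alpha)/\sinh(z+\alpha)$ increases from $-1$ to $\Lambda^{-1}$ as $z$ runs from $0$ to $\infty$. It equals $\pm q$ at $z=\psi-\phi_\pm$. Hence a right state and a number $q\in(0,\Lambda^{-1})$ determine exactly one shock, and $\psi-\phi_\pm\ge c(a)$.

Put $\beta=s_--s_+$ and $\tilde\beta=r_--r_+$. By \eqref{key}, the source of $K_\lambda$ has the sign of $(f_\lambda)_-(1-\lambda q)-(f_\lambda)_+(1+\lambda q)$. This is the sign of
\begin{equation}\label{sign}
\nu(\lambda^2\beta-\tilde\beta)-2\lambda\artanh(\lambda q).
\end{equation}
Expression \eqref{sign} vanishes at $\lambda=\Lambda^{\pm1}$. It is a concave function of $\lambda^2$, as the power series of $\artanh$ shows. It is therefore nonnegative in between. Differentiating the two equations at $\lambda=\Lambda^{\pm1}$ with respect to $q$, we find
\[
\frac{d\beta}{dq}=\frac{2}{\nu(1-\Lambda^2q^2)(1-\Lambda^{-2}q^2)},\qquad
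\frac{d\tilde\beta}{dq}=q^2\frac{d\beta}{dq}.
\]
Thus $\beta$ increases from $0$ to $\infty$, we have $q\asymp\min(\beta,1)$, and $\tilde\beta=G(\beta)$ with $G'=q^2$.
\end{proof}

\section{The Riemann Problem and Interaction Estimates}

A $1$-wave of strength $\sigma$ changes $(r,s)$, from left to right, by $(\sigma,-G(-\sigma))$. A $2$-wave changes it by $(-G(-\sigma),\sigma)$. The wave is a rarefaction if $\sigma>0$ and a shock if $\sigma<0$; we call $|\sigma|$ its size. The Riemann problem with jump $(\Delta r,\Delta s)$ amounts to
\[
\sigma_1=\Delta r+G(-\sigma_2),\qquad \sigma_2=\Delta s+G(-\sigma_1).
\]
This has a unique solution because $C_0<1$. Since $s$ does not increase across a $1$-wave and is monotone across a $2$-wave, every state in the solution satisfies
\begin{equation}\label{maxp}
s\le\max(s_-,s_+).
\end{equation}

We use a variant of Nishida's functional. Give a wave the weight
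\[
V(\sigma)=C_0\sigma\quad(\sigma\ge0),\qquad V(\sigma)=|\sigma|-G(|\sigma|)\quad(\sigma<0).
\]
Then $V(\sigma)\asymp|\sigma|$.

\begin{proposition}\label{inter}
To each of the following interactions there corresponds a number $\iota\ge0$, and the total weight decreases by at least $(1-C_0)\iota$.
\begin{enumerate}
\item[(i)] Waves of different families cross with unchanged strengths. Here $\iota=0$.
\item[(ii)] Two shocks of one family merge, and their sizes add. A rarefaction of the other family, of size $\iota$, is created.
\item[(iii)] A shock and a rarefaction of one family leave at most one wave of that family. The shock loses size $\iota$, and the rarefaction loses between $0$ and $\iota$. A shock of the other family, of size at most $C_0\iota$, is created.
\end{enumerate}
\end{proposition}

\begin{proof}
The jumps in $(r,s)$ do not depend on the base state, which gives (i). In (ii), with incoming sizes $\beta_1$ and $\beta_2$, the Riemann problem is solved by $\iota=G(\beta_1+\beta_2)-G(\beta_1)-G(\beta_2)$. This is nonnegative by convexity, and the weight changes by $-\iota+C_0\iota$.

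In (iii), let a $2$-shock of size $\beta$ meet a $2$-rarefaction of size $\eta$. The outgoing strengths are $\sigma_1=-\zeta$ and $\sigma_2=\eta-\beta+G(\zeta)$, where
\[
\zeta=G(\beta)-G(\beta-\eta-G(\zeta)).
\]
The right side maps $[0,\infty)$ into $[0,G(\beta)]$, so $\zeta\ge0$. Put $\iota=\beta-\max(-\sigma_2,0)$. Then $\zeta\le C_0\iota$, and the rarefaction loses $\iota-G(\zeta)\in[0,\iota]$. The weight changes by
\[
-(\iota-\zeta)+(\zeta-G(\zeta))-C_0(\iota-G(\zeta))\le-(1+C_0)\iota+2\zeta\le-(1-C_0)\iota.\qedhere
\]
\end{proof}

\section{The Potential}

A bounded weak solution has a potential $\Psi\in C^{1,1}(\{t\ge0\})$ with
\[
\Psi_{tt}=\Pi,\qquad\Psi_{tx}=-m,\qquad\Psi_{xx}=E.
\]
We write $Y=(\Psi_t,\Psi_x)$, and we normalize $\Psi$ and $Y$ to vanish at the origin. In this section $\Psi$ may be any $C^1_\loc$ limit of such potentials for which $Y(0,\cdot)$ is locally absolutely continuous. We write $\partial_xY(0,\cdot)=(-m_0,E_0)$.

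The inequalities \eqref{cone} have three consequences, all of which pass to such limits.
\begin{enumerate}
\item[(P1)] $\Psi$ is convex.
\item[(P2)] Both $\Psi_x+\Psi_t$ and $\Psi_x-\Psi_t$ are nondecreasing along every segment on which $dx\ge|dt|$.
\item[(P3)] In every Lorentz frame, $\Psi_{tt}\ge a^2\Psi_{xx}$ in the sense of distributions.
\end{enumerate}
For (P3), note that the second derivatives of $\Psi$ in boosted coordinates are the values of $\Pi$, $-m$ and $E$ in the boosted frame.

Let $t'<t$. By (P2), the values of $\Psi_x\pm\Psi_t$ at $(t',x)$ and at $(t,x)$ lie between their values at the points $(t,x-(t-t'))$ and $(t,x+(t-t'))$. For a bounded solution this gives
\begin{equation}\label{tmod}
|Y(t,x)-Y(t',x)|\le C\int_{|x'-x|<t-t'}E(t,x')\,dx'.
\end{equation}

Define
\begin{equation}\label{Om}
\Omega=\{(t,x):\ t>0,\ Y(t,x)\ne Y(0,y)\text{ for all }y\in\R\}.
\end{equation}
Suppose that $Y(t,x)=Y(0,y)$ with $y<x-t$. By (P2), $Y$ is constant on the broken line from $(0,y)$ through $(0,x-t)$ to $(t,x)$. The case $y>x+t$ is symmetric. So it is enough to test $y\in[x-t,x+t]$ in \eqref{Om}, and $\Omega$ is open.

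\begin{lemma}\label{light}
Suppose that $Y(t,x)=Y(0,y)$, with $t>0$ and $x-t\le y<x+t$. Then for every $c<1$ and all sufficiently small $\epsilon>0$,
\[
\int_y^{y+\epsilon}m_0\ge c\int_y^{y+\epsilon}E_0 .
\]
The reflected statement holds if $x-t<y\le x+t$.
\end{lemma}

\begin{proof}
Subtract from $\Psi$ its tangent plane at $(0,y)$. By convexity, $\Psi\ge0$, and $\Psi$ vanishes on the segment from $(0,y)$ to $(t,x)$. The gradient vanishes at every zero with positive time.

We claim that $\Psi$ has a zero $(t',x')$ with $t'>0$ and $x'-y>ct'$. This is clear if $y=x-t$. Otherwise the segment is timelike. Choose Lorentz coordinates $(\tau,\xi)$ in which it is $\{\xi=0,\ 0\le\tau\le\tau_0\}$. Apply d'Alembert's formula with $\xi$ as the evolution variable. The Cauchy data on the segment vanish, and $\Psi_{\xi\xi}-a^{-2}\Psi_{\tau\tau}\le0$ by (P3). Hence $\Psi\le0$, and so $\Psi=0$, on the diamond
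\[
|\xi|/a\le\tau\le\tau_0-|\xi|/a .
\]
In particular $\Psi$ vanishes on a segment from $(0,y)$ whose rapidity exceeds that of the original one by $\alpha$. Finitely many repetitions prove the claim.

The gradient of a convex function is monotone. Comparing the points $(t',x')$ and $(0,y+\epsilon)$, we obtain
\[
t'\int_y^{y+\epsilon}m_0-(x'-y-\epsilon)\int_y^{y+\epsilon}E_0\ge0,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{vac}
\begin{enumerate}
\item[(i)] Let $y$ be a Lebesgue point of $(E_0,m_0)$ with $|m_0(y)|<E_0(y)$. Then $Y(t,x)\ne Y(0,y)$ whenever $t>0$.
\item[(ii)] Suppose that on each bounded interval $|m_0|\le cE_0$ for some $c<1$. Then a point $(t,x)$ with $t>0$ belongs to $\Omega$ if and only if $\int_{x-t}^{x+t}E_0>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), no other point of the initial line has the same value of $\Psi_x$ as $y$. So $Y(t,x)=Y(0,y)$ would force $|x-y|\le t$, and one of the two forms of Lemma \ref{light} would be violated.

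For (ii), let $(t,x)\notin\Omega$. The set of $y\in[x-t,x+t]$ with $Y(0,y)=Y(t,x)$ is a nonempty closed interval, and $E_0=0$ almost everywhere on it. If its right endpoint were less than $x+t$, every interval immediately to the right of that endpoint would carry positive energy. This contradicts Lemma \ref{light}. The left endpoint is treated in the same way. So $E_0=0$ almost everywhere on $[x-t,x+t]$. Conversely, if this is the case, then $Y(0,x-t)=Y(0,x+t)$, and (P2) shows that $Y(t,x)$ has the same value.
\end{proof}

\chapter{The Front Tracking Scheme}\label{ch3}

\section{Approximate Solutions}

By \emph{step data} we mean piecewise constant data with finitely many jumps and $\rho_0>0$. Fix step data and a small $\delta>0$. In this chapter a term $O(\delta)$ may depend on the step data and on any parameter other than $\delta$. Constants $C$ and $c$ never depend on $\delta$ or on the variation of the data.

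Solve the Riemann problem at each jump, and cut a rarefaction of size $\eta$ into $\lceil\eta/\delta^2\rceil$ equal jumps. Each of the resulting \emph{fronts} travels at constant speed until it meets another one. We then solve the new Riemann problem in the same way.

A front is \emph{strong} if $\sigma<-\delta$, and \emph{weak} otherwise. The rapidity $\psi$ of a strong front is chosen within $\delta^2$ of the Rankine--Hugoniot value. The rapidity of a weak $2$-front is chosen so that
\begin{equation}\label{speed}
\phi_++\alpha-|\sigma|/4\le\psi\le\phi_++\alpha .
\end{equation}
Weak $1$-fronts obey the reflected rule. As usual \cite[Chapter 7]{Br}, the freedom in the speeds lets us arrange that no more than two fronts collide at any point.

For a $2$-front put $\N=\F(X_1)_+$, and define $\N$ for $1$-fronts by reflection.

\begin{lemma}\label{front}
For small $\delta$, every $2$-front has the following properties.
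\begin{enumerate}
\item[(i)] It is faster than the fluid on both sides, so that $|\F(X_2)_+|\le\N$. It is faster than the $2$-characteristics on its left if $\sigma>0$, and slower if $\sigma<0$. If it is weak, then $\F(X_2)_+\le0$.
\item[(ii)] The source of $X_2$ has the sign of $\sigma$, and its absolute value is $\asymp\min(|\sigma|,1)\N$. If $\sigma>0$, then $\F(X_2)_-\asymp\sigma\N$.
\item[(iii)] For states in a fixed compact set, the sources of $X_1$, $(E,m)$ and $(m,\Pi)$ are $O(\delta|\sigma|)$. The source of $K_\lambda$ is at least $-O(\delta|\sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a strong front at the exact speed, the assertions follow from Proposition \ref{shock}. Changing $\psi$ by $\delta^2$ changes each $\F X_i$ by at most $C\delta^2\N$. Since $q\ge c\delta$, the assertions persist.

For a weak front we have $\phi_+-\phi_-=\sigma/2+O(\sigma^3)$, and (i) and (ii) follow from \eqref{flux} and \eqref{speed}. To prove (iii), differentiate along the $2$-rarefaction curve, on which $d\phi=\kappa\,d\ln\rho=ds/2$. Hold $\psi$ fixed, and evaluate at $\psi=\phi+\alpha$, where $\F X_2=0$. This gives
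\[
d(\F X_1)=0,\qquad d(\F X_2)=-\nu\,\F X_1\,ds,\qquad df_\lambda=\nu\lambda f_\lambda\,ds .
\]
Hence $d(\F K_\lambda)=0$. The shock curve is tangent to the rarefaction curve, so all the sources in (iii) are $O(\sigma^2)$.
\end{proof}

By (i), two rarefaction fronts of one family never collide, and a $1$-front never overtakes a $2$-front. So every collision is covered by Proposition \ref{inter}, and the total weight $V(t)$ of the fronts is nonincreasing. Its initial value does not depend on $\delta$. The variation is therefore bounded, and the states remain in a compact set, both uniformly in $\delta$. A rarefaction front is never cut after it has been created.

Define an approximate gradient $Y$ by requiring that $Y(0,0)=0$, that $\partial_xY=(-m,E)$, and that $\partial_tY=(\Pi,-m)$ to the left of all fronts. By Lemma \ref{front}(iii), $\partial_tY=(\Pi,-m)+O(\delta)$ everywhere. Let a dot denote the time derivative along a line of speed at most $1$. By \eqref{TX},
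\begin{equation}\label{Ydot}
\begin{gathered}
\dot Y=\big(-\F(m,\Pi),\,\F(E,m)\big)+O(\delta),\\
|\dot Y|\le C\sqrt E\,\big(|\F X_1|+|\F X_2|\big)+O(\delta).
\end{gathered}
\end{equation}
Along a front we may use the state on either side.

\begin{proposition}\label{scheme}
For small $\delta$ there are finitely many collisions in each bounded time interval. A sequence of these approximations, with $\delta\to0$, converges in $L^1_\loc(\R)$ for every $t$ to a bounded weak solution that satisfies \eqref{ent}. The functions $Y$ converge locally uniformly to the gradient of its potential.
\end{proposition}

\begin{proof}
We argue as in \cite{AG}. Suppose that collisions first accumulate at a finite time $T$. The number of fronts increases only in case (ii) of Proposition \ref{inter}, when $\iota>\delta^2$. This can happen only finitely often. So the number of fronts is constant just before $T$, and every collision then produces one $1$-front on the left and one $2$-front on the right.

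Number the fronts by position, $x_1\le x_2\le\cdots$. Take a maximal block $x_i,\dots,x_j$, with $i<j$, in which each adjacent pair collides infinitely often. Then $x_j-x_i\to0$ as $t\to T$. Eventually $x_i$ is always a $1$-front and $x_j$ is always a $2$-front. On a $2$-front, $\F(X_1)_+$ is bounded below on our compact set of states, and $\F(X_2)_+\ge-O(\delta)$. By \eqref{TX}, \eqref{Ydot} and their reflections, $\int_{x_i}^{x_j}E\,dx$ increases at a rate bounded away from zero. This is a contradiction.

The remaining statements follow from Helly's theorem and Lemma \ref{front}(iii).
\end{proof}

We call any such limit a \emph{step solution}. The class of step solutions is invariant under translations in $x$ and dilations of $(t,x)$.

Let $\I$ be the measure that has mass $\iota$ at each collision point. On a bounded time interval we divide the fronts into finitely many \emph{subwaves}, as in \cite{Li}. Each subwave has a fixed family, sign and size, and the size of a front is the sum of the sizes of its subwaves. At a collision, the subwaves pass to the outgoing front of the same family and sign. The only exceptions are the losses in Proposition \ref{inter}(iii), which \emph{die}, and the newly created waves, which are \emph{born}. The total size born or dying at a collision is at most $3\iota$. The total size of all subwaves that ever exist is thus at most $CV(0)$.

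\section{Estimates on Approximate Solutions}

Write
\[
H_\lambda=K_\lambda+K_{1/\lambda}=g_{1,\lambda}X_1+g_{2,\lambda}X_2 .
\]
Then $H_\Lambda=4\cosh^2\!\alpha\,(E,m)$ and $g_{i,\Lambda}=2X_i^0\asymp\sqrt E$. For $1\le\lambda<\Lambda$ define $b$ and $b'$ by $b\pm b'=(\lambda\pm\lambda^{-1})/(\Lambda\pm\Lambda^{-1})$. Then
\begin{equation}\label{holder}
f_\lambda=f_\Lambda^{\,b}f_{1/\Lambda}^{\,b'},\qquad f_{1/\lambda}=f_\Lambda^{\,b'}f_{1/\Lambda}^{\,b},\qquad b,b'>0,\quad b+b'<1,
\end{equation}
and $(b,b')\to(1,0)$ as $\lambda\to\Lambda$. In particular, $H^0_\lambda\le C(E+\sqrt E)$.

\begin{definition}
A family of step data is \textbf{tight} if, for every $R$,
\[
\sup\int_{-R}^RE_0\,dx<\infty,\qquad
\lim_{\lambda\uparrow\Lambda}\ \sup\int_{-R}^R|H^0_\lambda-H^0_\Lambda|\,dx=0 .
\]
The suprema are taken over the family, and the integrands are evaluated on the data.
\end{definition}

For the rest of the chapter we fix a tight family and numbers $R,\theta>0$. Constants may depend on these, but not on the member of the family. Put
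\[
\Delta=\{t\ge0,\ t+|x|\le R\},\qquad \Theta(t,x)=\min_{|y|\le R}|Y(t,x)-Y(0,y)| .
\]

We first show that energy cannot concentrate. Let $W\subset\Delta$ be a polygon whose boundary consists of an interval of the initial line and a polygonal line $\partial^+W$ of length at most $5R$. We call $W$ a \emph{cap} if the outflows of $X_1$ and $X_2$ through $\partial^+W$, computed from inside, are at least $-O(\delta)$ per unit length. Let $d\xi_1$ and $d\xi_2$ be the positive parts of these outflows, and let $de=\sum_i g_{i,\Lambda}\,d\xi_i$.

\begin{lemma}\label{equi}
For every $\epsilon>0$ there is a constant $L$ such that, for every cap,
\[
\int_{\partial^+W\cap\{E>L\}}de\le\epsilon+O(\delta).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{front}(iii), the outflow of $H_\Lambda$ equals its initial content, and the outflow of $H_\lambda$ is at least its initial content. Both statements hold up to $O(\delta)$. Thus $\int de\le C+O(\delta)$, and
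\[
\int\sum_i(g_{i,\Lambda}-g_{i,\lambda})\,d\xi_i\le\int_{-R}^R|H^0_\lambda-H^0_\Lambda|\,dx+O(\delta).
\]
Where $E\le1$, the measure $d\xi_i$ is at most a constant times arc length. Elsewhere $d\xi_i\le C\,de$. So also $\int d\xi_i\le C+O(\delta)$.

Let $\epsilon'>0$. By \eqref{holder} and the weighted arithmetic-geometric mean inequality, we can fix $\lambda<\Lambda$ so that
\[
g_{i,\lambda}\le(1+\epsilon')g_{i,\Lambda}+\epsilon'
\]
for all states. By tightness we can also make $\int_{-R}^R|H^0_\lambda-H^0_\Lambda|\,dx\le\epsilon'$. Since $g_{i,\lambda}\le CE^{(b+b')/2}$ and $b+b'<1$, there is an $L$ such that $g_{i,\lambda}\le g_{i,\Lambda}/2$ when $E>L$. It follows that
\[
\frac12\int_{\{E>L\}}de\le\epsilon'+\epsilon'\int(de+d\xi_1+d\xi_2)+O(\delta)\le C\epsilon'+O(\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{upper}
There is a constant $M$ such that, for small $\delta$, all states adjacent to points of $\Delta\cap\{\Theta\ge\theta\}$ satisfy $s\le M$ and $r\ge-M$.
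\end{proposition}

\begin{proof}
By reflection it is enough to bound $s$. Suppose that a state adjacent to $P=(t,x)\in\Delta$ has $s>M$, where $t>0$. We construct a polygonal path $\Gamma$ from $P$ back to a point $(0,y)$. Each of its pieces will be either a $2$-characteristic or a $2$-rarefaction front, and the state on its right will have $s>M$.

Suppose that we have reached a point with an adjacent state where $s>M$. By \eqref{maxp}, one of the constant regions that reach this point from below has $s>M$. Take the leftmost one.
\begin{itemize}
\item If this region is bounded on the left by a front through the point, then $s$ increases across that front. So it is a $2$-rarefaction front, and we follow it backward to its previous collision or to $t=0$.
\item Otherwise we follow the backward $2$-characteristic until it meets the boundary of the region. By Lemma \ref{front}(i), this is possible unless the region is bounded on the right by a $2$-rarefaction front through the point. In that case we follow this front, whose right state has a larger value of $s$.
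\end{itemize}
Between two collision times the path either crosses fronts from right to left or stays on a front. It therefore reaches $t=0$ after finitely many steps.

On $\Gamma$, with the right state, \eqref{flux} and \eqref{speed} give $\F X_2=O(\delta)$ and $0<\sqrt E\,\F X_1\le C\rho$. The region between $\Gamma$ and the light ray from $(0,x+t)$ to $P$ is thus a cap. Choose $L$ by Lemma \ref{equi}. At points of $\Gamma$ where $E\le L$ we have
\[
4L\ge\rho e^{2\phi}\ge e^{2M}\rho^{1-2\kappa}.
\]
We integrate \eqref{Ydot} along $\Gamma$, treating $\{E>L\}$ and $\{E\le L\}$ separately, and obtain
\[
|Y(P)-Y(0,y)|\le C\epsilon+CR\,(4Le^{-2M})^{1/(1-2\kappa)}+O(\delta).
\]
Choose $\epsilon$ small and then $M$ large. For small $\delta$ the right side is less than $\theta$, so $\Theta(P)<\theta$.
\end{proof}

We come to the main estimate. Put
\[
h=\min(\Theta,\ R-t-|x|),\qquad D_w=\{h>w\}.
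\]

\begin{proposition}\label{bv}
There is a constant $C$ such that
\[
\limsup_{\delta\to0}\ \sup_t\sum_{\text{fronts in }D_{3\theta}\text{ at time }t}|\sigma|\le C .
\]
\end{proposition}

\begin{proof}
We may assume that $\theta<R$. By Proposition \ref{upper} and \eqref{tame}, we have $E\le C$ and $\N\le C$ on $D_\theta$. So $h$ is locally $C$-Lipschitz there. Note also that $h\le0$ on the initial line.

Let $\mu$ be the measure carried by the fronts with $d\mu=\min(|\sigma|,1)\N\,dt$. Let $\mu^+$ and $\mu^-$ be its parts on rarefactions and on shocks. Throughout the proof $w\ge\theta$ and $0<d\le\theta$, and the constants do not depend on $w$ or $d$. We use the cutoff function
\[
\chi=\min\big(1,\ \max(h-w,0)/d\big).
\]
It equals $1$ on $D_{w+d}$, vanishes outside $D_w$, and satisfies $|\nabla\chi|\le C/d$.

\smallskip\noindent\emph{Step 1: interactions.} We claim that
\begin{equation}\label{s1}
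\I(D_{w+d})+\sup_t\sum_{\text{fronts in }D_{w+d}}|\sigma|\le\frac Cd\,\mu(D_w)+O(\delta).
\end{equation}
Consider a $2$-front in $D_w$. By \eqref{Ydot}, Lemma \ref{front}(i) and \eqref{tame},
\[
|\dot Y|\le C\rho_+^{1/2-\kappa}\N+O(\delta).
\]
For a shock, $\rho_+\le\rho_-e^{-(1-C_0)|\sigma|/2\kappa}\le Ce^{-c|\sigma|}$. A rarefaction front has $\sigma\le1$. So in all cases
\[
|\sigma||\dot Y|\le C\min(|\sigma|,1)\N+O(\delta|\sigma|),
\]
and the same is true for $1$-fronts.

The function $R-t-|x|$ decreases along every front. Hence $\dot\chi\le d^{-1}|\dot Y|$ in $D_w$, and $\dot\chi=0$ almost everywhere else. The sum $\sum V(\sigma)\chi$ over all fronts vanishes at $t=0$, and it drops by at least $(1-C_0)\iota\chi$ at each collision. Its total increase between collisions is at most $Cd^{-1}\mu(D_w)+O(\delta)$. This proves \eqref{s1}.

\smallskip\noindent\emph{Step 2: shocks.} We have $|\langle\dv X_2,\chi\rangle|=|\iint X_2\cdot\nabla\chi|\le C/d$. By Lemma \ref{front}(ii), the measure $\dv X_2$ is comparable to $\mu^+$ on $2$-rarefactions and to $-\mu^-$ on $2$-shocks. By Lemma \ref{front}(iii), its total mass on $1$-fronts is $O(\delta)$. Adding the reflected estimate for $X_1$, we obtain
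\begin{equation}\label{s2}
\mu^-(D_{w+d})\le C\mu^+(D_w)+\frac Cd+O(\delta).
\end{equation}

\smallskip\noindent\emph{Step 3: rarefactions.} Since $h$ is Lipschitz, there is a $c_1\in(0,1)$ such that the $10c_1d$-neighborhood of $D_{w+d}$ lies in $D_w$. We claim that, for $0<\ell\le c_1d$,
\begin{equation}\label{s3}
\mu^+(D_{w+d})\le C\ell\,\I(D_w)+\frac C\ell+O(\delta).
\end{equation}
Cut $\{0<t<R\}$ into at most $C/\ell$ slabs $B=\{t_1<t<t_2\}$ of height at most $\ell$, with no collision on their edges. The first slab does not meet $D_{w+d}$. It suffices to prove, for each of the others, that
\begin{equation}\label{slab}
\mu^+(D_{w+d}\cap B)\le C\ell\,\I(D_w\cap B)+C+O(\delta).
\end{equation}
By reflection we consider only $2$-fronts.

Call a subwave \emph{persistent} if it exists throughout $[t_1,t_2]$, and \emph{transient} otherwise. A subwave of size $\varsigma$ contributes at most $\int\varsigma\N\,dt$ to $\mu$. Let $D'$ be the $5\ell$-neighborhood of $D_{w+d}$. A transient subwave that visits $D'\cap B$ is born or dies in $D_w\cap B$. Therefore
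\begin{equation}\label{trans}
\text{the transient subwaves contribute at most }C\ell\,\I(D_w\cap B)\text{ to }\mu(D'\cap B).
\end{equation}

Rarefaction fronts neither merge nor split. So the persistent $2$-rarefaction subwaves that visit $D_{w+d}\cap B$ travel along disjoint paths $y_1(t)<y_2(t)<\cdots$. No $2$-shock subwave can cross such a path, because a shock that meets it is wholly destroyed by Proposition \ref{inter}(iii). By Lemma \ref{front}(ii), the contribution of $y_i$ to $\mu^+$ is at most $CQ_i$, where
\[
Q_i=\int_{t_1}^{t_2}\F(X_2)_-\,dt
\]
is evaluated along $y_i$. It remains to estimate $\sum Q_i$.

Let $z_i(t)$ be the maximum of the light ray $y_i(t_1)-(t-t_1)$ and the paths of all persistent $2$-subwaves that lie to the left of $y_i$. Put
\[
W_i=\{t_1<t<t_2,\ z_i(t)<x<y_i(t)\}.
\]
These regions are disjoint, lie in $D'$, and have width zero at $t=t_1$. Every $2$-subwave inside them is transient.

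Suppose first that $z_i$ contains no piece of a strong front. Then $\F(X_2)_+\le0$ all along $z_i$. On the ray this is clear, and on weak fronts it is Lemma \ref{front}(i). The divergence theorem on $W_i$ gives
\[
Q_i\le\int_{z_i(t_2)}^{y_i(t_2)}X_2^0\,dx-(\dv X_2)(W_i).
\]
We sum over all such $i$. The integrals are over disjoint intervals in $D_w$, so their sum is at most $C$. By Lemma \ref{front}(ii) and (iii) and by \eqref{trans}, the last terms add up to at most $C\ell\,\I(D_w\cap B)+O(\delta)$.

For each remaining $i$, there are $2$-shock subwaves of total size greater than $\delta$ between $y_{i-1}$ and $y_i$, or to the left of $y_1$ if $i=1$. These subwaves cannot cross the paths, so they are different for different $i$. There are therefore at most $CV(0)/\delta$ such indices. Rarefaction fronts have size at most $\delta^2$, so each of these indices has $Q_i\le C\delta^2$. Their total is $O(\delta)$. This proves \eqref{slab}, and hence \eqref{s3}.

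\smallskip\noindent\emph{Step 4: iteration.} Let $Z(w)=\limsup_{\delta\to0}\mu(D_w)$. Then $Z(w)\le Z(\theta)\le CV(0)<\infty$. Applying \eqref{s2}, \eqref{s3} and \eqref{s1} in turn, we find
\[
Z(w+3d)\le C\,\frac\ell d\,Z(w)+\frac C\ell .
\]
Take $\ell$ to be a small fixed multiple of $d$. Then $Z(w+3d)\le\frac14Z(w)+C/d$. With $w_j=\theta(1+2^{-j})$ this gives
\[
Z(w_j)\le\tfrac14Z(w_{j+1})+C2^j,
\]
and therefore
\[
Z(2\theta)\le4^{-j}Z(\theta)+C\sum_{i<j}2^{-i}.
\]
Letting $j\to\infty$, we conclude that $Z(2\theta)\le C$, with no dependence on $V(0)$. Now apply \eqref{s1} with $w=2\theta$ and $d=\theta$.
\end{proof}

\begin{corollary}\label{local}
There is a constant $C$ such that the following holds for every step solution with data in the tight family. On the set
\[
D^*=\{\Theta>4\theta,\ 2t+|x|<R-4\theta\}
\]
we have $|r|+|s|\le C$. The variation of $(r,s)$ on every horizontal segment in $D^*$ is at most $C$.
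\end{corollary}

\begin{proof}
Let $(t,x)\in D^*$, and let $I$ be the component of $\{x':h(t,x')>3\theta\}$ that contains $x$. The approximate gradients converge locally uniformly, so Propositions \ref{upper} and \ref{bv} pass to the limit. Thus on $I$ we have $s\le M$ and $r\ge-M$, and the variation of $(r,s)$ is at most $C$.

We claim that $\int_IE(t,\cdot)\ge c\theta$. If $I$ contains $[x-t,x+t]$, this follows from \eqref{tmod} with $t'=0$. Otherwise $I$ has an endpoint in $[x-t,x+t]$. There $\Theta=3\theta$, so $Y(t,\cdot)$ changes by at least $\theta$ on $I$, and the claim again follows.

Hence $E\ge c\theta/R$ on a subset of $I$ of positive measure. On this subset $\rho\ge c$ by \eqref{tame}, and so $|r|+|s|\le C$. The bound on the variation extends this to all of $I$.
\end{proof}

\chapter{Existence Theorem}\label{ch4}

\section{Existence of Weak Solutions}

\begin{lemma}\label{compact}
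Consider a sequence of step solutions with data in a tight family. The functions $E^k(t,\cdot)$ are uniformly integrable on bounded intervals, uniformly for bounded $t$. A subsequence of the potentials converges in $C^1_\loc(\{t\ge0\})$ to a function $\Psi$. For every $t\ge0$, the functions $\partial_xY^k(t,\cdot)$ converge weakly in $L^1_\loc$ to $\partial_xY(t,\cdot)$.
\end{lemma}

\begin{proof}
The part of $\Delta$ below a given time is a cap. Lemma \ref{equi} and Fatou's lemma give the uniform integrability. Together with $|m|\le E$ and \eqref{tmod}, this makes the $Y^k$ locally equicontinuous. Apply the theorems of Arzel\`a--Ascoli and Dunford--Pettis.
\end{proof}

We now prove Theorem \ref{main} for the variables $\rho$ and $\phi$.

\begin{proof}
Choose step data such that $(E_0^k,m_0^k)\to(E_0,m_0)$ in $L^1_\loc$. After passing to a subsequence, they converge almost everywhere, and they are dominated by an integrable function on each bounded interval.

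This family is tight. To see this, take any sequences $\lambda_j\uparrow\Lambda$ and $k_j$. We may assume that $k_j$ is constant or tends to infinity. Then $H^0_{\lambda_j}-H^0_\Lambda$, evaluated on the data of index $k_j$, tends to zero almost everywhere. Where the limiting density is positive this follows from continuity, and where it vanishes it follows from $H^0_\lambda\le C(E+\sqrt E)$. Dominated convergence now applies.

Take step solutions for these data. Let $\Psi$ be given by Lemma \ref{compact}, and define $\Omega$ by \eqref{Om}.

\smallskip\noindent\emph{Convergence in $\Omega$.} Let $P=(t,x)\in\Omega$. Choose $R>2t+|x|+1$. The function $\Theta$ formed from $\Psi$ is positive at $P$, so we can choose $\theta<1/4$ with $\Theta(P)>4\theta$. Since $Y^k\to Y$ locally uniformly, a fixed rectangle around $P$ lies in the set $D^*$ of the $k$th solution for all large $k$.

By Corollary \ref{local}, the functions $(r^k,s^k)$ are uniformly bounded on this rectangle and have uniformly bounded variation in $x$. The equations then make them uniformly Lipschitz in $t$ with values in $L^1$. By Helly's theorem and a diagonal argument, a subsequence converges in $L^1_\loc$ on each time slice of $\Omega$. The limit $(\rho,\phi)$ has the bounds stated in (b). We set $\rho=0$ outside $\Omega$.

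\smallskip\noindent\emph{Convergence outside $\Omega$.} Fix $t>0$, and let $Z=\{x:(t,x)\notin\Omega\}$. Let $Z_0$ be the complement of the set of Lebesgue points of $(E_0,m_0)$ at which $|m_0|<E_0$. Since $\phi_0$ is finite, $E_0=0$ almost everywhere on $Z_0$. By Proposition \ref{vac}(i),
\[
\Psi_x(t,Z)\subset\Psi_x(0,Z_0).
\]
Both $\Psi_x(t,\cdot)$ and $\Psi_x(0,\cdot)$ are nondecreasing and locally absolutely continuous. Therefore
\[
\int_Z\Psi_{xx}(t,x)\,dx=|\Psi_x(t,Z)|\le|\Psi_x(0,Z_0)|=\int_{Z_0}E_0\,dx=0 .
\]
The functions $E^k(t,\cdot)$ are nonnegative and converge weakly to $\Psi_{xx}(t,\cdot)$. So they tend to zero in $L^1$ on bounded subsets of $Z$.

\smallskip\noindent\emph{Conclusion.} We have $|m|\le E$, $0\le\Pi\le E$ and $\rho^{1/\gamma}\cosh\phi\le E^{1/\gamma}$. By uniform integrability and Vitali's theorem, all the terms in the last two equations of \eqref{sys} and in \eqref{ent} converge in $L^1_\loc$. The same is true of their initial values. Hence the limit is a weak solution that satisfies \eqref{ent}, and its energy is locally bounded.

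Finally, $m/E=(1+a^2)v/(1+a^2v^2)$. If $\phi_0$ is locally bounded, this ratio stays locally away from $\pm1$ at $t=0$, and (c) follows from Proposition \ref{vac}(ii).
\end{proof}

\section{Decay of the Variation}

We prove Theorem \ref{decay}.

\begin{proof}
The family of all step data with $|\ln\rho_0|+|\phi_0|\le M_0$ is tight. Take $R=5$. We claim that there is a $\theta\in(0,1/4)$, depending only on $\gamma$ and $M_0$, such that every step solution with such data satisfies
\[
\Theta(1,x)>4\theta\qquad\text{for }|x|\le1 .
\]
If not, Lemma \ref{compact} produces a limit $\Psi$ and a point $(1,x)\notin\Omega$. The inequalities $E_0\ge c>0$ and $|m_0|\le c'E_0$, with $c'<1$, hold throughout the family and survive weak limits. This contradicts Proposition \ref{vac}(ii), and the claim follows.

Corollary \ref{local} now bounds both the supremum and the variation of $(r,s)$ on $\{1\}\times[-1,1]$, in terms of $\gamma$ and $M_0$ alone. The family is invariant under translations and dilations. So the same bounds hold on every segment $\{t\}\times[x-t,x+t]$. Covering $[x,x+L]$ by such segments gives the estimates of the theorem for step solutions.

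In the proof of Theorem \ref{main} we may take the approximating data from this family, for instance by averaging $\ln\rho_0$ and $\phi_0$ over dyadic intervals. The estimates pass to the limit by lower semicontinuity.
\end{proof}

\section{The Particle Number}

It remains to solve the first equation of \eqref{sys}, which is linear in $n$. Let
\[
\mathcal S=\rho^{1/\gamma}(\cosh\phi,\sinh\phi)\quad(t>0),\qquad
\mathcal S=(\rho_0^{1/\gamma}\cosh\phi_0,\,0)\quad(t<0).
\]
Inequality \eqref{ent}, with its initial data, says that $\dv\mathcal S\ge0$ on $\R^2$. Let $\mathcal S_\epsilon$ be the sum of $(\epsilon,0)$ and a mollification of $\mathcal S$ at scale $\epsilon$. Then $\mathcal S_\epsilon$ is smooth, $\mathcal S^0_\epsilon>|\mathcal S^1_\epsilon|$, and $\dv\mathcal S_\epsilon\ge0$.

Suppose first that $n_0=\vartheta_0\rho_0^{1/\gamma}$ with $0\le\vartheta_0\le K$. Solve
\[
\dv(\vartheta_\epsilon\mathcal S_\epsilon)=0,\qquad\vartheta_\epsilon(-1,\cdot)=\vartheta_0,
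\]
along the integral curves of $\mathcal S_\epsilon$. On these curves $\dot\vartheta_\epsilon=-\vartheta_\epsilon\dv\mathcal S_\epsilon/\mathcal S^0_\epsilon$, so $0\le\vartheta_\epsilon\le K$. Also $\vartheta_\epsilon=\vartheta_0$ for $t<-\epsilon$.

Let $\vartheta$ be a weak-$*$ limit of $\vartheta_\epsilon$. Since $\mathcal S_\epsilon\to\mathcal S$ in $L^1_\loc$, we have $\dv(\vartheta\mathcal S)=0$, and $\vartheta=\vartheta_0$ for $t<0$. Thus $n=\vartheta\rho^{1/\gamma}$ is a weak solution with data $n_0$, and $0\le n\le K\rho^{1/\gamma}$.

For general $n_0$, write $n_0=\sum_jn_{0,j}$, where $n_{0,j}$ is the part of $n_0$ on the set $\{j\le n_0\rho_0^{-1/\gamma}<j+1\}$. Let $n_j\ge0$ be the corresponding solutions. Since $|v|<1$, we have for almost every $t$
\[
\int_{|x|<R-t}n_j\cosh\phi\,dx\le\int_{|x|<R}n_{0,j}\cosh\phi_0\,dx .
\]
Hence $n=\sum_jn_j$ has locally bounded particle number, solves the equation, and vanishes wherever $\rho$ does. This completes the proof of Theorem \ref{main}.\qed

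\end{document}
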